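\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rp}{\mathbin{\overline{\ast}}}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\Perm}{\mathsf{Perm}}
\newcommand{\Tree}{\mathsf{Tree}}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\Red}{\mathsf{Red}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Sy}{\mathfrak{S}}

\begin{document}

\title{\textbf{Trees, primitive elements,\\ and roots of unity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Patras and Schocker proved that planar trees and increasing planar trees span, over the rationals, enveloping algebras of free Lie algebras. We first prove this over the integers, by a cancellation-free formula. We then deform the coproduct by an element $q$ of a commutative ring and show that these algebras are freely generated by primitive elements if and only if $1-q^{2d}$ divides $1-q^2$ for all $d\ge1$. Over a field, this excludes exactly the roots of unity of order at least three. For each of them, in every characteristic, we determine the first degree in which the primitive elements fail to generate.
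\end{abstract}

\section*{Introduction}

The twisted descent algebra has a basis of set compositions or, equivalently, of increasing planar rooted trees. With the restricted product and the cosymmetrized coproduct, it is a cocommutative Hopf algebra. Patras and Schocker~\cite{PS} showed that planar trees, planar binary trees and permutations span Hopf subalgebras, and that over $\Q$ all four are enveloping algebras of free Lie algebras. For permutations this was first proved in~\cite{PR}. In other words, the four algebras are freely generated by primitive elements.

These algebras are defined over $\Z$. Their coproduct is, moreover, the value at $q=1$ of a family $\hat\delta_q$, given by the deformed Fock functor of Aguiar and Mahajan~\cite[Chapter~16]{AM}. The value at $q=0$ is the restricted coproduct, the other coproduct studied in~\cite{PS}. Our aim is to find all ground rings and all values of $q$ for which the theorem of Patras and Schocker holds.

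Several cases are understood. Over any field, the underlying algebra is free for every connected twisted Hopf algebra~\cite{Liv,AM2}. In characteristic zero, a free graded connected Hopf algebra has a free Lie algebra of primitive elements~\cite{Foi}, and the cocommutative ones are determined by their dimensions, by a theorem of Aliniaeifard and Thiem (see~\cite{AGGSZ}). The case $q=0$ is the rigidity theorem of Loday and Ronco~\cite{LR}. Over a field in which $q$ is not a root of unity, primitive generation is a standard consequence of the determinant formulas of Zagier and Varchenko~\cite{Zag,Var}. Over $\Z$, however, freeness and cocommutativity are not enough: noncommutative symmetric functions have both properties and are not generated by their primitive elements~\cite{Haz}.

In Section~\ref{S1} we set up a framework containing all connected cocommutative twisted Hopf algebras and all families of increasing trees closed under grafting and contraction. In Section~\ref{S2} we prove the integral form of the theorem for all such families at once. The isomorphism has non-negative coefficients, and it shows that the embeddings of enveloping algebras in~\cite{PS} split. Our choice of coefficients adapts an idea of Lauve and Mastnak~\cite{LM}, who obtained primitive generators with integer coefficients for symmetric functions in noncommuting variables by singling out a smallest element. In the twisted setting itself, a Cartier--Milnor--Moore theorem goes back to Stover~\cite{Sto}.

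Section~\ref{S3} contains the main result. Over a commutative ring $R$, each of the four algebras is freely generated by $\hat\delta_q$-primitive elements if and only if
$$
1-q^2\in(1-q^{2d})R\qquad\text{for all }d\ge1 .
$$
The main step is to show that, for generic $q$, the coefficients of the isomorphism have no pole at $q=\pm1$, although the linear systems defining them are singular there.

In Section~\ref{S4} we work over a field and treat the remaining values of $q$. If $q^2$ has order $M\ge2$, the theorem fails for the first time in a degree close to $\sqrt{2M}$. For trees and for increasing trees, this degree is the least $n$ with $\binom n2\ge M+2$, apart from six orders of $q$, which we also settle. We give the exact degree for binary trees and permutations as well. The proof uses the criterion of Heckenberger and Zheng~\cite{HZ} for a quantum symmetrizer to be singular. What has to be added is that suitable elements of its kernel do not vanish on trees.

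\section{Set compositions and classes of trees}
\label{S1}

Let $[n]=\{1,\ldots,n\}$. A \emph{set composition} of a finite set $S\subset\N$ is a sequence $F=(F_1,\ldots,F_k)$ of disjoint non-empty blocks with union $S$. We write $F\vDash S$, and we denote concatenation by $F\ast G$. Let $\inv(F)$ be the number of pairs $a>b$ such that $a$ lies in an earlier block than~$b$.

We encode $F\vDash[n]$ by the \emph{packed word} $w=w_1\ldots w_n$, where $w_i=j$ if $i\in F_j$. Under the bijection of~\cite[Theorem~1]{PS}, $w_i$ is the level of the $i$th branching of an increasing tree. The \emph{restricted product} $u\rp v$ is obtained by adding the largest letter of $u$ to every letter of $v$ and concatenating. For trees, it is grafting on the leftmost leaf. The \emph{contraction} $w|_A$ is the subword on the positions in $A$, with its values renumbered increasingly from~$1$. For example, $11\rp21=1132$ and $3123|_{\{1,3,4\}}=212$. A non-empty packed word is \emph{reduced} if it is not a product of two non-empty ones. Every packed word is uniquely a product of reduced words.

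\begin{definition}
A \emph{class} is a non-empty set $C$ of packed words closed under restricted products and contractions. Its set of reduced words is denoted by $\Red(C)$.
\end{definition}

All packed words form a class $\Comp$, and those without repeated letters form a class $\Perm$. Let $\Tree$ be the set of words of the left increasing trees of~\cite{PS}, which are in bijection with planar rooted trees. Recursively, $\Tree$ consists of the empty word and the packed words
$$
u_0\,k\,u_1\,k\cdots k\,u_m\qquad(m\ge1),
$$
where each $u_i$ is in $\Tree$ after renumbering, and its letters are smaller than $k$ and than those of $u_j$ for all $j>i$. Binary trees correspond to $\Bin=\Tree\cap\Perm$.

\begin{lem}\label{pattern}
A packed word $w$ lies in $\Tree$ if and only if there are no positions $a<b<c$ with $w_c\le w_a<w_b$.
\end{lem}

\begin{proof}
Write $w=u_0k\cdots ku_m$, where $k$ is the largest letter and does not occur in the $u_i$. There is no forbidden triple with $w_b=k$ exactly when the letters of $u_i$ are smaller than those of $u_j$ for all $i<j$. In that case, every forbidden triple lies within a single $u_i$. The lemma follows by induction.
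\end{proof}

This recovers the fact, due to~\cite{PS}, that $\Tree$ and $\Bin$ are classes.

Let $R$ be a commutative ring. If $H$ is a graded module and $S\subset\N$ is finite, we put $H_S=H_{|S|}$. We write $I<J$ if all elements of $I$ are smaller than all elements of $J$.

\begin{definition}
An \emph{ordered bialgebra} is a graded $R$-algebra $H$ with $H_0=R$, together with linear maps $\delta_{A,B}:H_{A\cup B}\to H_A\otimes H_B$ for disjoint finite sets $A,B\subset\N$. These maps are unchanged by an increasing relabelling of $A\cup B$, and satisfy:
\begin{itemize}
\item[(O1)] $\delta_{A,\emptyset}(h)=h\otimes1$, and $\delta_{B,A}$ is $\delta_{A,B}$ followed by the flip;
\item[(O2)] $(\delta_{A,B}\otimes\mathrm{id})\delta_{A\cup B,E}=(\mathrm{id}\otimes\delta_{B,E})\delta_{A,B\cup E}$;
\item[(O3)] if $A\cup B=I\cup J$ with $I<J$, and $g\in H_I$, $h\in H_J$, then
$$\delta_{A,B}(gh)=\delta_{A\cap I,B\cap I}(g)\,\delta_{A\cap J,B\cap J}(h),$$
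the product on the right being componentwise.
\end{itemize}
\end{definition}

The span $RC$ of a class is an ordered bialgebra, with $\delta_{A,B}(w)=w|_A\otimes w|_B$. So is any connected cocommutative twisted Hopf algebra, with its restricted product and the standardized components of its coproduct.

By iteration we get maps $\delta_F:H_S\to H_{F_1}\otimes\cdots\otimes H_{F_k}$ for $F\vDash S$. Permuting the blocks of $F$ permutes the tensor factors. For $q\in R$, define on $H_n$
$$
\hat\delta_q=\sum_{A\sqcup B=[n]}q^{\inv(A,B)}\,\delta_{A,B},
$$
where $A$ or $B$ may be empty. The axioms show that $(H,\hat\delta_q)$ is a \emph{$q$-Hopf algebra}: the coproduct is coassociative and counital, and it is multiplicative for the rule
$$
(g\otimes g')(h\otimes h')=q^{|g'||h|}\,gh\otimes g'h',
$$
where $|h|$ is the degree of $h$. The cosymmetrized and restricted coproducts of~\cite{PS} are $\hat\delta_1$ and $\hat\delta_0$.

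Let $H_+$ be the part of positive degree, let $Q=Q(H)=H_+/H_+^2$, and let $p:H_+\to Q$ be the projection. We put $p_F=p^{\otimes k}\delta_F$ if $F$ has $k$ blocks. We denote by $T_q(Q)$ the tensor algebra $T(Q)$, with the $q$-Hopf algebra structure in which $Q$ is primitive.

For $H=RC$, we write $X_w=p(w)$. Thus $X_w=0$ unless $w$ is reduced, $T(Q)$ is the free algebra on the $X_w$ with $w\in\Red(C)$, and
$$
p_F(w)=X_{w|_{F_1}}\cdots X_{w|_{F_k}}.
$$

\section{Enveloping algebras over the integers}
\label{S2}

We look for an isomorphism $H\to T_q(Q)$ among the linear combinations of the maps $p_F$. If $F$ and $G$ have the same blocks, let $\dist(F,G)$ be the sum of $|B||B'|$ over the pairs of blocks $\{B,B'\}$ occurring in different orders in $F$ and $G$.

\begin{definition}
A \emph{system of weights} for $(R,q)$ is a family of elements $a_F\in R$, indexed by set compositions and invariant under increasing relabelling, with the following properties.
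\begin{itemize}
\item[(W1)] $a_F=1$ if $F$ has at most one block.
\item[(W2)] Let $I<J$, and let each block of $F\vDash I\cup J$ lie in $I$ or in $J$. Then $a_F=a_{F'}a_{F''}$ if $F=F'\ast F''$ with $F'\vDash I$ and $F''\vDash J$, and $a_F=0$ otherwise.
\item[(W3)] If $F'\vDash A$ and $F''\vDash B$ with $A\cap B=\emptyset$, then
$$
\sum_F q^{\dist(F,F'\ast F'')}a_F=q^{\inv(A,B)}a_{F'}a_{F''},
$$
where $F$ runs over the shuffles of the sequences $F'$ and $F''$.
\end{itemize}
\end{definition}

\begin{prop}\label{iso}
Given a system of weights, the formula
$$
\Phi(h)=\sum_{F\vDash[n]}a_F\,p_F(h)\qquad(h\in H_n)
$$
defines an isomorphism of $q$-Hopf algebras $(H,\hat\delta_q)\to T_q(Q)$. It is natural in the ordered bialgebra $H$ and induces the identity on $Q$.
\end{prop}

\begin{proof}
Let $g\in H_I$ and $h\in H_J$, where $I<J$. By (O3), $p_F(gh)=0$ if some block of $F$ meets both $I$ and $J$, and $p_{F'\ast F''}(gh)=p_{F'}(g)p_{F''}(h)$ for $F'\vDash I$ and $F''\vDash J$. Hence $\Phi$ is multiplicative, by (W2).

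The coproduct of $p_F(h)$ in $T_q(Q)$ is
$$
\sum q^{\dist(F,F'\ast F'')}(p_{F'}\otimes p_{F''})\,\delta_{A,B}(h),
$$
summed over the splittings of $F$ into complementary subsequences $F'\vDash A$ and $F''\vDash B$. Hence $\Phi$ preserves coproducts, by (W3).

By (W1), $\Phi(h)-p(h)$ is a sum of tensors with at least two factors, for all $h\in H_+$. So $\Phi$ induces maps $H_+^k/H_+^{k+1}\to Q^{\otimes k}$ which are left inverse to the surjections given by multiplication. These maps are therefore bijective. Since the filtrations are finite in each degree, $\Phi$ is bijective.
\end{proof}

Call a set composition \emph{sorted} if the minima of its blocks increase.

\begin{lem}\label{sorted}
If $q^2=1$, a system of weights is given by $a_F=q^{\inv(F)}$ for sorted $F$, and $a_F=0$ otherwise.
\end{lem}

\begin{proof}
Conditions (W1) and (W2) are immediate. In (W3), a sorted shuffle $F$ exists if and only if $F'$ and $F''$ are sorted, and it is then unique. Exchanging adjacent blocks $E$, $E'$ changes $\inv$ by $|E||E'|$ modulo~$2$. Thus $\inv(F)+\dist(F,F'\ast F'')$ has the same parity as
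\begin{equation}\label{invadd}
\inv(F'\ast F'')=\inv(A,B)+\inv(F')+\inv(F''),
\end{equation}
and (W3) follows.
\end{proof}

\begin{theorem}\label{integral}
For every class $C$, an isomorphism of Hopf algebras from $(\Z C,\rp,\hat\delta_1)$ onto the free ring on primitive generators $X_u$, $u\in\Red(C)$, is given by
$$
w\longmapsto\sum X_{w|_{B_1}}\cdots X_{w|_{B_k}}.
$$
The sum is over the set partitions of the positions of $w$ for which every $w|_{B_i}$ is reduced, with blocks listed by increasing minima.

In particular, the primitive elements of $\Z C$ form a free Lie ring on a set in bijection with $\Red(C)$, and $\Z C$ is its enveloping algebra. If $C\subseteq C'$ are classes, then $\Z C$ is a retract of $\Z C'$ as a Hopf algebra.
\end{theorem}

\begin{proof}
The first statement is Proposition~\ref{iso} with the weights of Lemma~\ref{sorted}. The free Lie ring is an additive direct summand of the free associative ring, and its rational span is the space of primitive elements~\cite{Reu}. It therefore contains all integral primitive elements. A retraction is obtained by sending $X_u$ to zero for $u\notin C$.
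\end{proof}

For example, the tree $212$ is sent to $X_{212}+X_{21}X_1+X_{11}X_1+X_1^3$. The primitive generator corresponding to $X_{212}$ is $212-213-112+123$.

\section{Freeness and the deformed coproduct}
\label{S3}

Let $t$ be an indeterminate. Let $\Lambda$ be the ring obtained from $\Z[t]$ by inverting $1+t^2+\cdots+t^{2d-2}$ for all $d\ge1$. Note that $1-t^2$ is not invertible in $\Lambda$.

Given disjoint blocks $B_1,\ldots,B_k$, consider the linear system
\begin{equation}\label{system}
\sum_F a_F\,t^{\dist(F,G)}=t^{\inv(G)}\qquad\text{for all }G,
\end{equation}
where $F$ and $G$ run over the $k!$ orderings of the blocks. Its matrix is the Varchenko matrix of the braid arrangement with hyperplane weights $t^{|B_i||B_j|}$. By~\cite{Var}, its determinant is a product of polynomials $1-t^{2e}$ with $e\ge1$. So~\eqref{system} defines a rational function $a_F$ for every set composition $F$. For instance,
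$$
a_{(13,2)}=a_{(2,13)}=\frac{t}{1+t^2},
$$
whereas the determinant in this case is $1-t^4$. The factor $1-t^2$ always cancels.

\begin{lem}\label{nopole}
All the $a_F$ belong to $\Lambda$.
\end{lem}

The proof rests on Jacobi's formula for the solution of a least squares problem~\cite{Jac}. A related regularity at $t=1$ is known for the magnitude of an arrangement~\cite{KL}.

\begin{proof}
Up to a unit of $\Lambda$, we have $a_F=f/(1-t^2)^j$ with $f\in\Z[t]$. If $a_F$ has no pole at $\pm1$, then $(1-t^2)^j$ divides $f$ in $\Q[t]$, hence in $\Z[t]$. It is therefore enough to show that $a_F$ stays bounded as a real number $t$ with $0<|t|<1$ tends to $\pm1$.

For a pair $P=(i,j)$ with $1\le i<j\le k$, put $m_P=|B_i||B_j|$ and $c_P=\inv(B_i,B_j)$, so that $0\le c_P\le m_P$. Let $\chi_P(F)$ be $1$ if $B_j$ precedes $B_i$ in $F$, and $0$ otherwise. With $l(F)=\sum_Pm_P\chi_P(F)$ and $c=\sum_Pc_P$, we have
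\begin{align*}
\dist(F,G)&=l(F)+l(G)-2\sum_Pm_P\chi_P(F)\chi_P(G),\\
\inv(G)&=c+l(G)-2\sum_Pc_P\chi_P(G).
\end{align*}
Set
$$
b_F=t^{l(F)-c}a_F,\qquad \omega_P=t^{-2m_P}-1>0,\qquad
z_P=\frac{t^{-2c_P}-1}{\omega_P}\in[0,1].
$$
Then~\eqref{system} becomes
$$
\sum_Fb_F\prod_P\bigl(1+\omega_P\chi_P(F)\chi_P(G)\bigr)
=\prod_P\bigl(1+\omega_Pz_P\chi_P(G)\bigr).
$$
For a set $E$ of pairs, let $\omega_E$, $z_E$ and $Z_{F,E}$ be the products over $P\in E$ of $\omega_P$, $z_P$ and $\chi_P(F)$. Let $\Omega$ be the diagonal matrix of the $\omega_E$. Expanding the products gives
$$
Z\Omega Z^{\mathsf T}b=Z\Omega z .
$$
Let $Y$ be $Z$ with its row $F$ replaced by $z$. Cramer's rule and the Cauchy--Binet formula yield
$$
b_F=\frac{\sum_J\det\Omega_J\,\det Z_J\,\det Y_J}{\sum_J\det\Omega_J\,(\det Z_J)^2}.
$$
Here $J$ runs over the sets of $k!$ columns, and $\Omega_J$ is the corresponding principal submatrix. The denominator is non-zero because~\eqref{system} is non-singular for $|t|<1$. Each $\det Z_J$ is an integer, so $|\det Z_J|\le(\det Z_J)^2$. The entries of $Y$ lie in $[0,1]$, so $|\det Y_J|\le(k!)!$. Hence $|b_F|\le(k!)!$, independently of~$t$.
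\end{proof}

\begin{lem}\label{generic}
The $a_F$ form a system of weights for $(\Lambda,t)$.
\end{lem}

\begin{proof}
Invariance and (W1) are clear. In the situation of (W2), let $G$ be any ordering of the blocks, with subsequences $G'\vDash I$ and $G''\vDash J$. Let $s$ count the pairs $(i,j)\in I\times J$ with $j$ in an earlier block of $G$ than~$i$. Then
\begin{align*}
\dist(F'\ast F'',G)&=s+\dist(F',G')+\dist(F'',G''),\\
\inv(G)&=s+\inv(G')+\inv(G'').
\end{align*}
So the family prescribed by (W2) solves~\eqref{system}, and (W2) holds by uniqueness.

For (W3), fix the blocks in $A$ and in $B$, and let $G'$, $G''$ be orderings of them. Multiply both sides of (W3) by $t^{\dist(F',G')+\dist(F'',G'')}$ and sum over the orderings $F'$ and $F''$. The left side gives
$$
\sum_Fa_F\,t^{\dist(F,G'\ast G'')}=t^{\inv(G'\ast G'')}.
$$
The right side gives the same, by~\eqref{invadd} and~\eqref{system}. The matrix we have applied is a tensor product of two Varchenko matrices, so it is invertible over $\Q(t)$. This proves (W3).
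\end{proof}

We now turn to obstructions. Let $H=RC$ for a class $C$, and call the generators $X_w$, $w\in\Red(C)$, \emph{letters}. Let $\langle\ ,\ \rangle$ be the bilinear form on $T(Q)$ for which the monomials in the letters are orthonormal. The \emph{quantum symmetrizer} $\Sy$ sends a monomial with $k$ factors to the sum of its $k!$ rearrangements, with a factor $q^{|x||y|}$ for each pair of factors $x,y$ whose order is reversed. It is self-adjoint. Define
$$
\Psi:H\to T(Q),\qquad \Psi(h)=\sum_{F\vDash[n]}q^{\inv(F)}p_F(h)\quad(h\in H_n).
$$

\begin{lem}\label{psi}
Let $h_1,\ldots,h_k\in H_+$ be homogeneous. Then
$$
\Psi(h_1\cdots h_k)-\Sy\bigl(p(h_1)\cdots p(h_k)\bigr)
$$
is a combination of monomials with more than $k$ factors, and it is zero if the $h_i$ are primitive. Consequently, if $\Sy r=0$, the linear form $h\mapsto\langle r,\Psi(h)\rangle$ vanishes on the subalgebra generated by the primitive elements.
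\end{lem}

\begin{proof}
The component of $\Psi$ in $Q^{\otimes l}$ is the $l$-fold coproduct followed by $p^{\otimes l}$, where we put $p(1)=0$. In the $l$-fold coproduct of $h_1\cdots h_k$, a term survives only if each tensor factor receives a piece of positive degree from exactly one $h_i$. This forces $l\ge k$, and the terms with $l=k$ give the symmetrizer. If $l>k$, some $h_i$ must be split, which is impossible when it is primitive. The last statement holds because $\Sy$ is self-adjoint.
\end{proof}

\begin{lem}\label{necessary}
Let $C\supseteq\Bin$ and $d\ge2$. If $q^{2d}=1$ and $q^2\ne1$ in $R$, then the component of degree $d+1$ of $RC$ is not spanned by products of primitive elements.
\end{lem}

\begin{proof}
Let $u=d\ldots21$ and $r=X_1X_u-q^dX_uX_1$. Then $\Sy r=(1-q^{2d})X_1X_u=0$. The word $w=(d+1)\,d\ldots3\,1\,2$ lies in $\Bin$. Deleting its $i$th position gives $u$ exactly for $i=d$ and $i=d+1$. Hence
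$$
\langle r,\Psi(w)\rangle=\sum_{i=d}^{d+1}\bigl(q^{i-1}-q^{2d+1-i}\bigr)=q^{d-1}(1-q^2)\ne0,
$$
and Lemma~\ref{psi} applies.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a commutative ring, let $q\in R$, and let $C$ be a class containing $\Bin$, such as $\Bin$, $\Tree$, $\Perm$ or $\Comp$. The following are equivalent.
\begin{itemize}
\item[(i)] $1-q^2\in(1-q^{2d})R$ for all $d\ge1$.
\item[(ii)] For all ordered bialgebras $H$ over $R$, there is a natural isomorphism of $q$-Hopf algebras $(H,\hat\delta_q)\cong T_q(Q(H))$.
\item[(iii)] $(RC,\rp,\hat\delta_q)$ is freely generated by primitive elements.
\item[(iv)] $(RC,\rp,\hat\delta_q)$ is generated by primitive elements.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (iv). Property (iv) passes to the quotient $R/(1-q^{2d})R$, so it implies (i) by Lemma~\ref{necessary}.

Assume (i), and suppose first that $R$ is local. If $q^2=1$, a system of weights exists by Lemma~\ref{sorted}. Otherwise, for each $d$ there is $c\in R$ with
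$$
(1-q^2)\bigl(1-c(1+q^2+\cdots+q^{2d-2})\bigr)=0 .
$$
The second factor is not a unit, so $1+q^2+\cdots+q^{2d-2}$ is a unit. Then $t\mapsto q$ defines a homomorphism $\Lambda\to R$, and weights exist by Lemma~\ref{generic}. In both cases, Proposition~\ref{iso} applies.

For general $R$ we use a universal example. Let $U$ be the free $R$-algebra on the non-empty finite subsets of $\N$, graded by cardinality. List the entries of a monomial $S_1\cdots S_k$ from left to right, each $S_i$ in increasing order. Its contraction to a set of positions is obtained by deleting the other entries and any empty factors. As for classes, this makes $U$ an ordered bialgebra.

By the local case, the primitive elements of $U$ map onto $Q(U)$ after localization at any prime ideal. Kernels commute with localization, so they map onto $Q(U)$. The algebra $U$ and its coproduct are also graded by the multiset of entries. Hence, for each $n\ge1$, there is a primitive element
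$$
\sum_{F\vDash[n]}c_F\,F_1\cdots F_k\in U\qquad\text{with }c_{([n])}=1 .
$$
For any ordered bialgebra $H$, put $\pi=\sum_Fc_F\,\mu\delta_F$ on $H_n$, where $\mu$ is the iterated product. Then $p\pi=p$. The axioms give
$$
\hat\delta_q\,\mu\delta_F=\sum_{A\sqcup B=[n]}q^{i(F,A)}(\mu\delta_{F\cap A}\otimes\mu\delta_{F\cap B})\,\delta_{A,B},
$$
where $F\cap A$ is the induced set composition of $A$ and the exponents $i(F,A)$ do not depend on $H$. On the generator $[n]$ of $U$, distinct pairs $(F\cap A,F\cap B)$ give linearly independent tensors. So each pair with $A,B\ne\emptyset$ has total coefficient zero in $\hat\delta_q\pi$. It follows that $\pi$ takes primitive values in every $H$.

Finally, weights exist for $(R,0)$, by Lemma~\ref{generic}. They give a natural algebra isomorphism $\Phi_0:H\to T(Q)$. The restriction of $\pi\Phi_0^{-1}$ to $Q$ extends to a natural morphism of $q$-Hopf algebras $T_q(Q)\to H$. Its composite with $\Phi_0$ is unitriangular with respect to the number of tensor factors, hence bijective. This proves (ii).
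\end{proof}

Over $\Z$, condition (i) holds exactly for $q\in\{0,1,-1\}$. Over a field, it holds exactly when $q=\pm1$ or $q$ is not a root of unity. It cannot be tested on residue fields alone: for $q=1+\varepsilon$ in $K[\varepsilon]/(\varepsilon^2)$, it holds if the field $K$ has characteristic zero and fails in odd characteristic.

\section{Trees and roots of unity}
\label{S4}

In this section, the ground ring is a field $K$ of any characteristic, and $q\in K$ has finite order $N\ge3$. Let $M\ge2$ be the order of $q^2$, and put
$$
n_0=\min\Bigl\{\,n\ \Big|\ \binom n2\ge M+2\,\Bigr\}.
$$
For a class $C\supseteq\Bin$, let $\nu(C)$ be the least degree in which $KC$ is not spanned by products of $\hat\delta_q$-primitive elements. Lemma~\ref{necessary} gives $\nu(C)\le M+1$. The exact value is as follows.

\begin{theorem}\label{degree}
\begin{itemize}
\item[(a)] If $C\supseteq\Tree$, then $\nu(C)=n_0$, with the following six exceptions:
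$$
\begin{array}{c|cccccc}
N&4&5&10&14&20&24\\\hline
\nu(C)&3&4&6&7&7&7
\end{array}
$$
\item[(b)] If $\Bin\subseteq C\subseteq\Perm$, then $\nu(C)=\nu(\Tree)+\epsilon$. Here $\epsilon=2$ if $N=36$, or if $N=13$ and $\mathrm{char}\,K\ne2$. Apart from these two cases, $\epsilon=1$ if $N\in\{32,40,50,84\}$ or if
\begin{equation}\label{sign}
M=\binom{n_0}2-2\qquad\text{and}\qquad q^M\ne(-1)^{n_0+1},
\end{equation}
and $\epsilon=0$ otherwise.
\end{itemize}
\end{theorem}

The proof takes up the rest of the section. A \emph{content} is a commutative monomial $\alpha$ in the letters, and $W_\alpha\subseteq T(Q)$ is the span of its orderings. We call $\alpha$ \emph{regular} if $\Sy$ is invertible on $W_\alpha$, and \emph{singular} otherwise. The \emph{type} of $\alpha$ is the partition $\lambda$ of its degree $|\alpha|$ formed by the degrees of its factors. We put
$$
e(\alpha)=e(\lambda)=\sum_{i<j}\lambda_i\lambda_j=\binom{|\alpha|}2-\sum_i\binom{\lambda_i}2 .
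$$

We use the following result of Heckenberger and Zheng \cite[Definition~2.3 and Proposition~4.2]{HZ}, specialized to the braiding $q^{|x||y|}$. It holds for any graded alphabet. For earlier work, see~\cite{DKKT,FG}.

\begin{lem}\label{HZ}
Let $\alpha$ be a content with at least two factors, all of whose proper divisors are regular, and let $e=e(\alpha)$. If $\alpha$ is singular, then $M$ divides~$e$. Moreover, for distinct letters $x,y$ and $m\ge1$:
\begin{itemize}
\item[(i)] $\alpha=x^m$ is singular if and only if $1+\theta+\cdots+\theta^{m-1}=0$, where $\theta=q^{|x|^2}$;
\item[(ii)] $\alpha=yx^m$ is singular if and only if $q^{2e/m}=1$;
\item[(iii)] $\alpha=y^2x^m$ is singular if and only if $q^e=(-1)^{m+1}$;
\item[(iv)] $\alpha=y^3x^4$ is singular if and only if $q^e=1$ or $q^{2e/3}=1$;
\item[(v)] if $\alpha$ has none of these forms and $e=M$, then $\alpha$ is singular.
\end{itemize}
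\end{lem}

In particular, contents with $e(\alpha)<M$ are regular. The hypothesis on divisors is therefore automatic when $e(\alpha)=M$.

\begin{lem}\label{lower}
If all contents of degree at most $m$ in the letters of $C$ are regular, then $\nu(C)>m$.
\end{lem}

\begin{proof}
Lemma~\ref{psi}, applied to products of reduced words, shows that $\Psi$ is block triangular with diagonal blocks given by $\Sy$. So $\Psi$ is bijective in degrees at most $m$. By~\eqref{invadd}, it carries $\hat\delta_q$ to deconcatenation. If $w$ is reduced of degree at most $m$, then $h=\Psi^{-1}(X_w)$ is therefore primitive, and $p(h)=p(w)$. The lemma follows by induction on the degree.
\end{proof}

For the upper bound, we evaluate elements of $\ker\Sy$ on trees. If $v$ is a packed word with largest value $k$ (with $k=0$ if $v$ is empty), put
$$
v^+=(k+2)\,v\,(k+1),\qquad v^-=(k+1)\,v\,(k+2).
$$
By Lemma~\ref{pattern}, both operations preserve $\Tree$ and $\Bin$. The word $v^+$ is reduced, and $v^-$ is not.

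Let $\lambda$ be a partition of $n$ with at least two parts, not all equal to $1$, and let $d$ be its smallest part greater than $1$. With $u$ the decreasing word of length $d-2$, put $y=X_{u^+}$ and $y^\circ=X_u$, where $y^\circ=1$ if $d=2$. Put $x_j=X_{j\ldots21}$ for $j\ne2$. Put $x_2=X_{11}$ in case (a) of the theorem, and $x_2=X_{21}$ in case (b). The \emph{test content} of type $\lambda$ is $\alpha=y\beta$, where $y$ accounts for one part $d$, and $\beta$ has a factor $x_j$ for each remaining part $j$.

In case (b), $x_2$ can occur only if $d=2$, and then $x_2=y$. So in both cases, $y$ is the only letter of $\alpha$ indexed by a word of the form $v^+$.

\begin{prop}\label{upper}
Suppose that the test content $\alpha=y\beta$ is singular, and that $M$ divides none of the following integers:
\begin{itemize}
\item[(i)] $e(\gamma)$, where $\gamma$ has at least two factors and is a proper divisor of $\alpha$ or a divisor of $y^\circ\beta$;
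\item[(ii)] $e(\gamma)+(d-1)|\gamma|+d-2$, where $\gamma\ne1$ divides $\beta$.
\end{itemize}
Then $\nu(C)\le n$.
\end{prop}

\begin{proof}
Choose $0\ne r\in W_\alpha$ with $\Sy r=0$. Let $\partial$ be the ordinary derivation of $T(Q)$ which sends $y$ to $y^\circ$ and the other letters to zero.

\emph{Step 1: reduction to $\partial r\ne0$.}
Let $v$ be a packed word of length $n-2$. The words $v^+$ and $v^-$ have the same contraction to any set which does not contain both $1$ and $n$. On a set containing both, the contraction of $v^-$ is not reduced, and that of $v^+$ is $w^+$, where $w$ is the corresponding contraction of $v$.

Hence only those $F$ with a block containing $1$ and $n$ contribute to $\langle r,\Psi(v^+-v^-)\rangle$, and this block must give the letter $y$. Each of the $n-d$ positions outside the block forms an inversion with exactly one of $1$ and $n$. Deleting $1$ and $n$, we obtain
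$$
\langle r,\Psi(v^+-v^-)\rangle=q^{n-d}\langle\partial r,\Psi(v)\rangle .
$$
Suppose that $\partial r\ne0$. Its content $y^\circ\beta$ is regular, by (i) and Lemma~\ref{HZ}. So there is a monomial $g=X_{v_1}\cdots X_{v_l}$ of this content with $\langle\partial r,\Sy g\rangle\ne0$. For $v=v_1\rp\cdots\rp v_l$, the words $v^\pm$ lie in $C$, and the right side above is non-zero by Lemma~\ref{psi}. The same lemma then gives $\nu(C)\le n$.

\emph{Step 2: the form of $r$.}
Introduce a new letter $y'$ of degree $d$, and let $r'\in W_{y'\beta}$ be the image of $r$ under the derivation sending $y$ to $y'$ and the other letters to zero. This derivation commutes with $\Sy$, so $\Sy r'=0$. The coefficient of $gy'h$ in $r'$ is that of $gyh$ in $r$, so $r'\ne0$. We have $\partial r=\sigma(r')$, where $\sigma$ substitutes $y^\circ$ for $y'$.

For a letter $x$, let $D_x$ be the skew derivation which sends $x$ to $1$, kills the other letters, and satisfies
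$$
D_x(gh)=g\,D_x(h)+q^{|x||h|}D_x(g)\,h .
$$
In positive degree, $\Sy g=\sum_x\Sy(D_xg)\,x$. The proper divisors of $y'\beta$ are regular by (i), so $D_xr'=0$ for all $x$.

For monomials $g$ not involving $y'$, define recursively
$$
z(1)=y',\qquad z(xg)=x\,z(g)-q^{|x|(|g|+d)}z(g)\,x,
$$
and extend $z$ linearly. By induction, $D_xz(g)=0$ for all $x\ne y'$. Also, $z(g)h$ is $gy'h$ plus monomials in which $y'$ stands further left. Hence the products $z(g)h$, with $g$ and $h$ monomials not involving $y'$, form a basis of the elements linear in $y'$.

Write $r'=\sum_gz(g)h_g$, where the contents of $g$ and $h_g$ have product $\beta$. Then $D_xh_g=0$ for all $x$. If $h_g$ has positive degree, this gives $\Sy h_g=0$, and so $h_g=0$ by regularity. Thus $r'=z(f)$ for some non-zero $f\in W_\beta$.

\emph{Step 3: $\sigma z$ is injective on $W_\gamma$ for all divisors $\gamma$ of $\beta$.}
This is clear for $\gamma=1$. Define a weighted rotation by $\rho(xg)=q^{|x|(|g|+2)}gx$, where $x$ is a letter. Since $\sigma$ lowers the degree of $z(g)$ by $2$,
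$$
\sigma z\Bigl(\sum_xx\,f_x\Bigr)=(1-\rho)\sum_xx\,\sigma z(f_x).
$$
On $W_{y^\circ\gamma}$, a full turn of $\rho$ is multiplication by $q^{2s}$, where
$$
s=e(y^\circ\gamma)+|y^\circ\gamma|=e(\gamma)+(d-1)|\gamma|+d-2 .
$$
By (ii), $q^{2s}\ne1$, so $1-\rho$ is injective on this space. The assertion follows by induction on the number of factors of $\gamma$. In particular, $\partial r=\sigma z(f)\ne0$.
\end{proof}

Call a partition a \emph{hook} if at most one of its parts exceeds $1$. If $e(\lambda)=M$, then condition (i) of the proposition holds. If in addition $\lambda$ is not a hook, then so does condition (ii). Indeed, $|\beta|\ge d$, so the integers in (ii) lie between $1$ and $M-|\beta|+d-2<M$.

\begin{proof}[Proof of Theorem~\ref{degree}]
We will use the values of $e$ on the partitions of small $m$ which are not hooks:
\begin{equation}\label{values}
\begin{array}{c|l}
m&e(\lambda)\\\hline
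4&4\\
5&6,\ 8\\
6&8,\ 9,\ 11,\ 12,\ 13\\
7&10,\ 12,\ 14,\ 15,\ 16,\ 17,\ 18,\ 19\\
8&12,\ 15,\ 16,\ 17,\ 19,\ 20,\ 21,\ 22,\ 23,\ 24,\ 25,\ 26
\end{array}
\end{equation}

\emph{The lower bound in (a).} This part applies to every class containing $\Bin$. Let $\alpha$ be a singular content of least degree $m$. Then $\nu(C)\ge m$ by Lemma~\ref{lower}, and Lemma~\ref{HZ} applies to $\alpha$.

If $\alpha$ has type $(1^m)$, then $N$ divides $m$. If it has type $(d,1^{m-d})$ with $2\le d<m$, then $N$ divides $m+d-1$. So a hook requires
\begin{equation}\label{hook}
N\le2m-2 .
\end{equation}
For any other type, $M$ divides $e(\alpha)\le\binom m2-2$, so $m\ge n_0\ge4$. If $m<n_0$, we therefore have a hook, and $\binom m2\le M+1\le2m-1$. This forces $m\le4$ and $N\le6$. Hence $\nu(C)\ge n_0$ for all $N\ge7$.

For $N=4,5,6$, the inequality~\eqref{hook} gives $m\ge3,4,4$ respectively. Together with~\eqref{values}, it gives $m\ge6$ for $N=10$, and $m\ge7$ for $N=14$ and $N=20$. For $N=24$, the only possible type of degree less than $7$ is $(2,2,2)$. There are at most two letters of degree $2$, so the content has the form $x^3$ or $yx^2$. Both are regular, since $q^{12}\ne1$.

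For $N=3$ we show directly that $\nu(C)\ge4$. Let $\xi$ be the word of length one. Let $P$ be the span of the primitive elements $w-12$, with $w\in C$ of length two. Write $\Delta(h)=\hat\delta_q(h)-h\otimes1-1\otimes h$. For $w\in C$ of length three, $\Delta(w-123)$ lies in $\xi\otimes P+P\otimes\xi$. For $h\in P$,
$$
\Delta(\xi h)=\xi\otimes h+q^2h\otimes\xi,\qquad
\Delta(h\xi)=h\otimes\xi+q^2\xi\otimes h .
$$
Since $q^4\ne1$, these elements span $\xi\otimes P+P\otimes\xi$. So $w$ differs from a primitive element by products of primitive elements.

\emph{The upper bound in (a).} Given $n$ with $D=\binom n2-M\ge2$, let $\ell$ be the largest integer with $\binom\ell2<D$. Write $D-\binom\ell2=3a+b$ with $0\le b\le2$, and put $s(D)=\ell+3a+2b$. If $s(D)<n$, then
\begin{equation}\label{type}
\lambda=(\ell,3^a,2^b,1^{n-s(D)})
\end{equation}
is a partition of $n$ with $e(\lambda)=M$, and it is not a hook. Its test content has at least three distinct letters. This remains true in case (b) if $D\ge4$, because then $\ell\ge3$. Lemma~\ref{HZ}(v) and Proposition~\ref{upper} give $\nu(C)\le n$.

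For $D\ge11$ we have $\ell\ge5$, so $s(D)=D-\binom\ell2+\ell+b\le D-3$. The other values are
$$
\begin{array}{c|ccccccccc}
D&2&3&4&5&6&7&8&9&10\\\hline
s(D)&4&6&5&7&6&6&8&7&9
\end{array}
$$
Take $n=n_0$, so that $2\le D\le n_0$. Then $s(D)<n_0$ whenever $n_0\ge9$. For $n_0\le8$, the inequality fails only for $M=2,3,4,5,6,7,9,10,12,16,20$.

For $N=3,4,6,10$, the required bound is $M+1$, which is Lemma~\ref{necessary}. For the remaining orders we use the following types:
$$
\begin{array}{c|ccccc}
N&5&7&8&9,\,18&12\\
\lambda&(2,1,1)&(3,1,1)&(2,2)&(3,3)&(3,2)\\\hline
N&14&20&24&32&40\\
\lambda&(4,2,1)&(5,2)&(4,3)&(3,2,2)&(4,2,2)
\end{array}
$$
Except for $N=14$, we have $e(\lambda)=M$, and the test content is singular by Lemma~\ref{HZ}. For the hooks $(2,1,1)$ and $(3,1,1)$, the integers in Proposition~\ref{upper}(ii) are $1,3$ and $3,6$, which are not divisible by $5$ and $7$ respectively.

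For $N=14$, the test content consists of three distinct letters and has $e=14$. The determinant of $\Sy$ on it has the factor $1-q^{2e}=0$, by~\cite{Var,HZ}, so it is singular. The integers in (i) are $2,4,8$ and those in (ii) are $1,4,9$. None is divisible by $7$. This proves (a).

\emph{Part (b) when $\epsilon=0$.} The lower bound has been proved. The upper bounds above remain valid, except possibly for the types $(2,2)$, $(3,2,2)$, $(4,2,2)$ and for~\eqref{type} with $D=2$ or $3$. For these we check with Lemma~\ref{HZ} whether the new test content is singular.
\begin{itemize}
\item The content $y^2$ is singular for $N=8$.
\item The contents $x_3y^2$ for $N=32$ and $x_4y^2$ for $N=40$ are regular.
\item For $D=2$ and $n_0\ge5$, the content $y^2x_1^{n_0-4}$ is regular exactly when~\eqref{sign} holds.
\item For $D=3$ and $n_0\ge7$, the content $y^3x_1^{n_0-6}$ can be regular only if $n_0\in\{7,8,10\}$, that is, $M\in\{18,25,42\}$. It is regular exactly for $N=36,50,84$.
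\end{itemize}
Thus the test content is regular precisely in the cases where we claim $\epsilon>0$.

\emph{Part (b) when $\epsilon>0$.} In these cases,~\eqref{hook} excludes hooks in all degrees below the claimed value of $\nu(C)$. In degree $n_0$, any other singular content must have $e=M$, because $\binom{n_0}2-2<2M$. The only such type is the one just examined. Since $X_{21}$ is the only letter of degree~$2$, every content of this type has the form listed above and is regular. Hence $\nu(C)>n_0$. By~\eqref{values}, degree $7$ is also excluded for $N=13$, and degree $8$ for $N=36$. This gives the lower bounds.

For five orders, the upper bound comes from the following types, all with $e(\lambda)=M$:
$$
\begin{array}{c|ccccc}
N&13&16&32&36&40\\\hline
\lambda&(6,1,1)&(4,2)&(4,4)&(6,3)&(5,4)
\end{array}
$$
Their test contents are singular by Lemma~\ref{HZ}(ii). For the hook $(6,1,1)$, the integers in Proposition~\ref{upper}(ii) are $9$ and $15$, which are not divisible by~$13$.

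Condition~\eqref{sign} cannot hold for $n_0=4$ or $8$, since $M$ is then even and $q^M=-1$. For $n_0=5$ and $6$ it gives $N=16$ and $N=13$. There remain $N=50$, $N=84$, and~\eqref{sign} with $n_0=7$ or $n_0\ge9$. Take $n=n_0+1$. Then either $(n,D)=(8,9)$, or $11\le D\le n+2$. In both cases $D\ge4$ and $s(D)<n$, so the type~\eqref{type} gives $\nu(C)\le n$.
\end{proof}

For example, if $q$ has order $101$, all four algebras are generated by primitive elements up to degree $14$, and none of them is in degree $15$. If $q$ has order $36$, the first failure occurs in degree $7$ for trees and increasing trees, and in degree $9$ for binary trees and permutations.

\end{document}
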